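\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Finite rank and positivity of commutators]
{Finite rank and positivity of commutators of functions of position and momentum}
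\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bounded measurable functions $f,g$ on the line for which
the commutator $i[f(P),g(Q)]$ has finite nonzero rank. Either $g$ and $f$
are rational functions of $e^{\alpha x}$ and $e^{2\pi p/\alpha}$,
respectively, or one of them is rational and the other is a step
function. The rank is a product of two degrees. For real functions, the
signature is a product of two Cauchy indices. In dimension at least two,
a commutator of finite rank is zero.

As a consequence, Kato's conjecture on positive commutators holds for
all commutators of finite rank. The positive ones come exactly from
finite positive combinations of translates of $\tanh(\alpha x/2)$ and
$\tanh(\pi p/\alpha)$, up to additive constants and a common sign. The
main step is a divisibility test for separated kernels over the field
$\C(g)$.
\end{abstract}
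\maketitle

\section{Introduction}\label{sec:intro}

We consider the commutators
\begin{equation}\label{eq:D}
 D(f,g)=i[f(P),g(Q)],\qquad f,g\in L^\infty(\R),
\end{equation}
where $Q$ is multiplication by $x$ and $P=-i\,d/dx$ on $L^2(\R)$.
We ask when they have finite rank, and which of those with finite rank
are positive. The two functions play symmetric roles. The unitary
Fourier transform, followed by complex conjugation, carries $D(f,g)$ to
$D(\bar g,\bar f)=D(g,f)^*$. Hence exchanging $f$ and $g$ preserves the
rank, and for real functions it also preserves the eigenvalues with
their multiplicities.

Positive commutators of this form appeared in Howland's work on dense
point spectra \cite{Howland}. For $r>0$, let $K_r$ be the class of
bounded real functions $h$ that extend holomorphically to $|\Im z|<r$
with $\Im h(z)\cdot\Im z\ge0$. Kato \cite{Kato} proved that
$D(f,g)\ge0$ if $f\in K_r$, $g\in K_{r'}$ and $rr'=\pi/2$. He showed
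that the positive commutators of rank one come from hyperbolic
tangents. He also conjectured that every real pair with $D(f,g)\ge0$
and $D(f,g)\ne0$ lies, up to a common sign, in two such classes.

Herbst and Kriete \cite{HK} established monotonicity and continuity
properties of such pairs and studied commutators of finite rank.
Froese and Herbst \cite{FH} obtained further partial results and related
the problem to Loewner's theorem. To our knowledge, the conjecture has
remained open for arbitrary finite rank, and the pairs that give finite
rank have not been described. We settle both questions. Our results do
not address positivity in infinite rank. To our recollection, Frank and
Ivanisvili have announced that $f=g=\arctan$ is a counterexample there.
We have not checked this and do not use it.

Some special cases of the rank problem are classical. For $f=\sgn$ it
is answered by Kronecker's theorem on Hankel operators \cite{Peller}.
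Rochberg \cite{Rochberg} proved a related theorem on the Paley--Wiener
space. Cordes \cite{Cordes} gave conditions for compactness of
\eqref{eq:D}. The kernel of a finite-rank commutator satisfies a
functional equation of addition type. For rank two, its analytic
solutions fall under the equation solved by Braden and Buchstaber
\cite{BB}.

Our method comes from the work of Cui and Huang \cite{CH} on Toeplitz
products on the harmonic Bergman space. Their Lemma~2.4 decides whether
a separated kernel remains separated after division by a power of
$z-w$. One expands the factors in bases over $\C(z)$ and $\C(w)$ and
tests the coefficient polynomials for divisibility.
Lemma~\ref{lem:divisibility} below is that test with the variable
replaced by the unknown function $g$. We apply it to a quotient for
which the test fails. The nonzero obstruction confines all translates of
$g$ to a finite extension of $\C(g)$
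(Proposition~\ref{prop:field}). From there we follow the classical route
to Weierstrass's theorem on algebraic addition theorems. The passage
from measurable to analytic solutions uses a device familiar from the
theory of functional equations \cite{Jarai}, namely integration against
test functions in one variable.

We write $\F u(p)=\int u(x)e^{-ipx}\,dx$ and $k=\F^{-1}f$, so that
$f(P)$ is convolution with the tempered distribution $k$. Functions
that agree almost everywhere are identified. The \emph{separation rank}
of a kernel is the least number of terms in a representation
$\sum_j\xi_j(x)\eta_j(y)$. A \emph{step function} is piecewise constant
with finitely many jumps. The degree of a rational function is its
number of poles on the sphere, counted with multiplicity.

\subsection{Finite-rank characterization}

No regularity is assumed in the following theorem, and the functions may
be complex valued.

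\begin{theorem}\label{thm:rank}
Let $f,g\in L^\infty(\R)$. Then $D(f,g)$ has finite nonzero rank if and
only if one of the following holds.
\begin{enumerate}
\item[(i)] There are $\alpha\in\C$ with $\Re\alpha>0$ and nonconstant
rational functions $R,S$ such that
\[
 g(x)=R(e^{\alpha x}),\qquad f(p)=S(e^{2\pi p/\alpha}).
\]
\item[(ii)] The function $g$ is a nonconstant rational function $R$, and
$f$ is a step function with $n\ge1$ jumps.
\item[(iii)] Condition \textup{(ii)} holds with $f$ and $g$ exchanged.
\end{enumerate}
The rank is $\deg R\cdot\deg S$ in case \textup{(i)} and $n\deg R$ in
the other two cases.
\end{theorem}

Definition \eqref{eq:D} also makes sense on $L^2(\R^d)$, with
$P=-i\nabla$, and the symmetry between $f$ and $g$ persists.

\begin{theorem}\label{thm:higher}
Let $d\ge2$ and $f,g\in L^\infty(\R^d)$. If $D(f,g)$ has finite rank,
then $D(f,g)=0$.
\end{theorem}

\subsection{Positivity characterization}

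Boundedness of $f$ and $g$ forces $R$ and $S$ in Theorem~\ref{thm:rank}
to be finite at infinity. For such a function write
\begin{equation}\label{eq:partial}
 R(w)=R(\infty)+\sum_j\sum_{l=1}^{m_j}\frac{c_{jl}}{(w-w_j)^l},
 \qquad c_{jm_j}\ne0.
\end{equation}
If $R$ has real coefficients, set
\[
 \iota(R)=-\sum_{w_j\text{ real},\ m_j\text{ odd}}\sgn c_{jm_j}.
\]
Up to sign, this is the Cauchy index of $R$. For a self-adjoint operator
of finite rank, $\sig$ denotes the number of positive eigenvalues minus
the number of negative ones.

\begin{theorem}\label{thm:positive}
Let $f,g\in L^\infty(\R)$ be real valued.
\begin{enumerate}
\item[(a)] In case \textup{(i)} of Theorem~\ref{thm:rank}, the number
$\alpha$ is real and
\[
 \sig D(f,g)=\iota(R)\,\iota(S).
\]
In cases \textup{(ii)} and \textup{(iii)} the signature is zero.
\item[(b)] The operator $D(f,g)$ is positive semidefinite and has finite
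nonzero rank if and only if, after replacing $(f,g)$ by $(-f,-g)$ if
necessary,
\begin{equation}\label{eq:tanh}
\begin{aligned}
 g(x)&=a_0+\sum_{j=1}^{m}a_j\tanh\frac{\alpha(x-x_j)}2,\\
 f(p)&=b_0+\sum_{l=1}^{n}b_l\tanh\frac{\pi(p-p_l)}\alpha .
\end{aligned}
\end{equation}
Here $m,n\ge1$ and $\alpha>0$, the constants $a_0,b_0$ are real, the
other $a_j,b_l$ are positive, and each of the lists $(x_j)$, $(p_l)$
consists of distinct real numbers. The rank is then $mn$.
\end{enumerate}
\end{theorem}

In \eqref{eq:tanh} we have $g\in K_{\pi/\alpha}$ and
$f\in K_{\alpha/2}$. The product of the two widths is $\pi/2$, so
Kato's conjecture holds whenever the commutator has finite rank.

\section{Finite rank}\label{sec:finite}

This section contains the proofs of Theorems~\ref{thm:rank}
and~\ref{thm:higher}. The dimension $d\ge1$ is arbitrary unless we say
otherwise. Put
\[
 C=[g(Q),f(P)]=iD(f,g),
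\]
and let $\Phi$ be the Schwartz kernel of $C$. For
$\chi\in C_c^\infty(\R^d\times\R^d)$, define
\[
 G_\chi(t)=\int\bigl(g(y+t)-g(y)\bigr)\chi(y+t,y)\,dy .
\]
Substituting $x=y+t$ in the first term moves all dependence on $t$ into
$\chi$. Thus $G_\chi\in C_c^\infty(\R^d)$, and it depends continuously
on $\chi$. We have
\begin{equation}\label{eq:schwartz}
 \langle\Phi,\chi\rangle=\langle k,G_\chi\rangle .
\end{equation}
For $\chi(x,y)=v(x)u(y)$, this is the identity $Cu=g\,(k*u)-k*(gu)$
tested against $v$. The general case follows by density.

\subsection{The kernel equation}

In this subsection and the next, assume that $C$ has finite rank
$N\ge1$. Then
\[
 \Phi(x,y)=\phi(x)\cdot\psi(y)=\sum_{j=1}^N\phi_j(x)\psi_j(y),
\]
where $(\phi_j)$ and $(\psi_j)$ are linearly independent families in
$L^2(\R^d)$.

\begin{lemma}\label{lem:kernel}
The following statements hold.
\begin{enumerate}
\item[(a)] Neither $f$ nor $g$ has a nonzero period.
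\item[(b)] On $\R^d\setminus\{0\}$ the distribution $k$ is a continuous
function, and
\begin{equation}\label{eq:main}
 \bigl(g(x)-g(y)\bigr)k(x-y)=\phi(x)\cdot\psi(y)
 \quad\text{for almost every }(x,y).
\end{equation}
\item[(c)] For every $t$, both $g(\cdot+t)-g$ and $f(\cdot+t)-f$ belong
to $L^1(\R^d)$.
\item[(d)] The translates of $k$, regarded as functions defined almost
everywhere, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t\ne0$ is a period of $g$, then translation by $t$ commutes with $C$
and preserves its range. That range is nonzero and finite dimensional,
but a nontrivial translation has no eigenvector in $L^2$. Together with
the symmetry between $f$ and $g$, this proves (a).

Take $\chi(x,y)=a(y)b(x-y)$ in \eqref{eq:schwartz}, with
$a,b\in C_c^\infty$. As $b$ is arbitrary, we obtain an identity of
distributions in $t$:
\begin{equation}\label{eq:tested}
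 k(t)\int\bigl(g(y+t)-g(y)\bigr)a(y)\,dy
 =\int\phi(y+t)\cdot\psi(y)\,a(y)\,dy .
\end{equation}
The integral on the left is smooth in $t$, and the one on the right is
continuous. By (a), for each $t\ne0$ we can choose $a$ so that the left
integral is nonzero at $t$. Hence $k$ is continuous away from $0$, and
\eqref{eq:tested} holds pointwise there. Letting $a$ vary gives, for
each $t\ne0$,
\[
 k(t)\bigl(g(y+t)-g(y)\bigr)=\phi(y+t)\cdot\psi(y)
 \quad\text{for almost every }y.
\]
This proves (b). It also shows that $g(\cdot+t)-g\in L^1$ whenever
$t\ne0$ and $k(t)\ne0$. These $t$ form an open set, which is nonempty
because $\Phi\ne0$. The set of all $t$ with $g(\cdot+t)-g\in L^1$ is a
group, so it is $\R^d$. Symmetry gives the rest of (c).

Suppose that $\sum_jc_jk(\cdot-t_j)=0$ almost everywhere, with distinct
$t_j$ and nonzero $c_j$. As a distribution, this sum is supported in
$\{t_j\}$. Its Fourier transform gives $fE_1=E_2$, where
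$E_1(p)=\sum_jc_je^{-ip\cdot t_j}$ and $E_2$ is a sum of polynomials
times the same exponentials. For each $s$,
\[
 E_1(p)E_1(p+s)\bigl(f(p+s)-f(p)\bigr)
 =E_2(p+s)E_1(p)-E_2(p)E_1(p+s).
\]
The left side is integrable by (c). The right side has a Fourier
transform with finite support. Both sides therefore vanish. Since
$E_1\ne0$ almost everywhere, every $s$ is a period of $f$. This
contradicts (a) and proves (d).
\end{proof}

\begin{lemma}\label{lem:regular}
The function $k$ is real analytic on $\R^d\setminus\{0\}$. The functions
$g,\phi,\psi$ are real analytic off a finite set.
\end{lemma}

\begin{proof}
We first express $g,\phi,\psi$ through translates of $k$. Let $Y$ be the
set of $y$ for which \eqref{eq:main} holds for almost every $x$. It has
full measure, so we can choose $y_1,\ldots,y_N\in Y$ such that the
vectors $\psi(y_j)$ form a basis of $\C^N$. Solving \eqref{eq:main} at
these points gives
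\begin{equation}\label{eq:phi}
 \phi(x)=g(x)A(x)+B(x),
\end{equation}
where the components of $A$ and $B$ are linear combinations of the
functions $k(x-y_j)$. Hence, for $y\in Y$ and almost every $x$,
\begin{equation}\label{eq:ratio}
 g(x)\bigl[k(x-y)-A(x)\cdot\psi(y)\bigr]
 =g(y)k(x-y)+B(x)\cdot\psi(y).
\end{equation}

By Lemma~\ref{lem:kernel}(d), there are at most $N$ points $x_0$ for
which $k(x_0-\cdot)$ lies in the span of the $\psi_j$. Let $x_0$ differ
from these points and from the $y_j$. Then the bracket in
\eqref{eq:ratio} is nonzero at $x=x_0$ for some
$y\in Y\setminus\{x_0\}$. Near $x_0$, the function $g$ is thus a
quotient of linear combinations of continuous translates of $k$, with
nonvanishing denominator. Formula \eqref{eq:phi} and its counterpart
for $\psi$ show that $g,\phi,\psi$ are continuous off a finite set $Z$.
Consequently \eqref{eq:main} holds at all $x\ne y$ outside $Z$. By the
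same formulas, it now suffices to prove that $k$ is real analytic away
from $0$.

Fix $t_0\ne0$. Since $t_0$ is not a period of $g$, there are points
$x_0,y_0\notin Z$ with $x_0-y_0=t_0$ and $g(x_0)\ne g(y_0)$. Choose open
balls $I\ni x_0$ and $J\ni y_0$ whose closures avoid $Z$, with
$g(\bar I)\cap g(\bar J)=\emptyset$. Let $W\subset C(\bar J)$ be the
span of the restrictions of the $\psi_j$. If $W=0$, then $k$ vanishes
near $t_0$. Otherwise let the components of $\tilde\psi$ be a basis of
$W$, and write
\[
 k(x-y)=\frac{\tilde\phi(x)\cdot\tilde\psi(y)}{g(x)-g(y)},
 \qquad x\in I,\quad y\in\bar J,
\]
with $\tilde\phi$ continuous. The set
$I_0=\{x\in I:k(x-\cdot)\in W\}$ is closed in $I$. We can therefore
choose $x_1\in I$ with $x_1-t_0\in J$ such that $x_1$ is either outside
$I_0$ or interior to $I_0$.

We claim that, for $x$ near $x_1$,
\begin{equation}\label{eq:immersion}
 k(x-\cdot)=\Lambda(c(x))\quad\text{in }C(\bar J).
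\end{equation}
Here $c$ is continuous with values in some $\C^m$, and $\Lambda$ is
holomorphic near $c(x_1)$ with injective differential at that point.
If $x_1$ is interior to $I_0$, take $\Lambda(v)=v\cdot\tilde\psi$. If
$x_1\notin I_0$, take
\[
 \Lambda(\lambda,v)=\frac{v\cdot\tilde\psi}{\lambda-g},
 \qquad c=(g,\tilde\phi).
\]
The differential at $c(x_1)$ sends $(\dot\lambda,\dot v)$ to
\[
 \frac{\dot v\cdot\tilde\psi-\dot\lambda\,k(x_1-\cdot)}{g(x_1)-g}.
\]
It is injective because $k(x_1-\cdot)\notin W$. This proves the claim.

Choose $\chi_1,\ldots,\chi_m\in C_c^\infty(J)$ so that the map
$L(c)=\bigl(\int\Lambda(c)\chi_j\bigr)_{j=1}^m$ has invertible
differential at $c(x_1)$. Then $L$ is biholomorphic near that point. By
\eqref{eq:immersion}, the function $u=L\circ c$ has the smooth
components $k*\chi_j$, and
\[
 \partial_\nu u_j=k*\partial_\nu\chi_j
 =\int\Lambda(L^{-1}u)\,\partial_\nu\chi_j .
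\]
Thus $\partial_\nu u=X_\nu(u)$ for holomorphic maps
$X_1,\ldots,X_d$. For small $\xi$, the value $u(x_1+\xi)$ is the
solution at time one of $\dot v=\sum_\nu\xi_\nu X_\nu(v)$ with
$v(0)=u(x_1)$. This solution depends holomorphically on $\xi$, so $u$
and $c$ are real analytic near $x_1$. Evaluating \eqref{eq:immersion} at
$y=x_1-t_0$ shows that $k$ is real analytic near $t_0$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $d=1$. Then $f$ and $g$ are not both step functions. If $g$ is not a
step function, then $tk(t)$ and $g$ are real analytic on $\R$, and the
$\phi_j,\psi_j$ are quotients of real analytic functions on $\R$.
\end{lemma}

\begin{proof}
Suppose first that $tk(t)$ extends analytically across $0$. Choose
$y\in Y$ for which the bracket in \eqref{eq:ratio} is not identically
zero. Then $g$ is a quotient of real analytic functions on $\R$. Being
bounded, it is real analytic. The assertion about $\phi$ and $\psi$
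follows from \eqref{eq:phi} and its counterpart.

If $g$ is not a step function, there is a point $y$ near which
$g,\phi,\psi$ are analytic and at which $g'(y)\ne0$. The formula
\[
 k(t)=\frac{\phi(y+t)\cdot\psi(y)}{g(y+t)-g(y)}
\]
then shows that $tk(t)$ extends analytically across $0$.

If $f$ is a step function with jumps $s_l$ at the points $p_l$, then
\begin{equation}\label{eq:step}
 tk(t)=\frac{i}{2\pi}\sum_ls_le^{ip_lt}.
\end{equation}
So $g$ is real analytic in this case too. As $g$ is nonconstant, it is
not a step function.
\end{proof}

\subsection{The divisibility test}

For $d=1$, assume in this subsection that $g$ is not a step function,
and let $\M$ be the field of quotients of real analytic functions on
$\R$. For $d\ge2$, let $\M$ be the field of quotients of functions that
are real analytic off a finite set. The latter functions form an
integral domain, because the complement of a finite set is connected.

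In either case $\M$ is invariant under translations, its nonzero
elements are nonzero almost everywhere, and it contains $g$ and all the
$\phi_j,\psi_j$. We identify $\M\otimes_\C\M$ with the algebra of
kernels $\sum_j\xi_j(x)\eta_j(y)$ with $\xi_j,\eta_j\in\M$. Put
\[
 F=\C(g),\qquad \Delta h(x,y)=h(x)-h(y)\quad(h\in\M).
\]

The next lemma is a basis-free form of the test in
\cite[Lemma~2.4]{CH}. After one chooses bases over $F$ and clears
denominators, its condition says that all coefficient polynomials vanish
on the diagonal.

\begin{lemma}\label{lem:divisibility}
A kernel $\Psi\in\M\otimes_\C\M$ is divisible by $\Delta g$ in
$\M\otimes_\C\M$ if and only if its image in $\M\otimes_F\M$ is zero.
\end{lemma}

\begin{proof}
The natural map to $\M\otimes_F\M$ is a ring homomorphism that
annihilates $\Delta g$. Its null space is spanned by the kernels
$\Delta r(x,y)\,\xi(x)\eta(y)$ with $r\in F$ and $\xi,\eta\in\M$. Write
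$r=a(g)/b(g)$ with polynomials $a,b$. The polynomial
$a(w)b(v)-a(v)b(w)$ is divisible by $w-v$. Hence $\Delta r$ is divisible
by $\Delta g$ in $F\otimes_\C F$, which proves the converse.
\end{proof}

\begin{proposition}\label{prop:field}
The set
\[
 K=\bigl\{h\in\M:\ \Delta h(x,y)\,k(x-y)\in\M\otimes_\C\M\bigr\}
\]
is a translation-invariant field containing $F$, and $[K:F]\le N$.
\end{proposition}

\begin{proof}
The set $K$ is a vector space containing the constants. It contains $g$
by \eqref{eq:main}. The identities
\[
 \Delta(h_1h_2)=h_1(x)\Delta h_2+h_2(y)\Delta h_1,\qquad
 \Delta(1/h)=-\frac{\Delta h}{h(x)h(y)}
\]
show that it is a field. Replacing $(x,y)$ by $(x+t,y+t)$ leaves
$k(x-y)$ unchanged, so $K$ is invariant under translations.

By Lemma~\ref{lem:kernel}(d), the kernel $k(x-y)=\Phi/\Delta g$ has
infinite separation rank. Lemma~\ref{lem:divisibility} therefore shows
that the image of $\Phi$ in $\M\otimes_F\M$ is nonzero. Write this image
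as
\[
 \sum_{j=1}^r\xi_j\otimes\eta_j,\qquad 1\le r\le N,
\]
with both families linearly independent over $F$.

Let $h\in K$ and put $\Phi_h=\Delta h\cdot k(x-y)$. Then
$\Delta h\cdot\Phi=\Delta g\cdot\Phi_h$ in $\M\otimes_\C\M$. Passing to
$\M\otimes_F\M$ gives
\[
 \sum_{j=1}^rh\xi_j\otimes\eta_j=\sum_{j=1}^r\xi_j\otimes h\eta_j .
\]
Choose an $F$-linear map $\ell:\M\to F$ with $\ell(\eta_1)=1$ and
$\ell(\eta_j)=0$ for $j>1$. Applying it to the second factor, we obtain
\[
 h\xi_1=\sum_{j=1}^r\ell(h\eta_j)\xi_j .
\]
Thus multiplication by $\xi_1$ embeds $K$ in an $F$-vector space of
dimension $r$.
\end{proof}

We now use standard facts about compact Riemann surfaces; see \cite{FK}.
Every finite extension of $\C(g)$ is the field $\C(X)$ of meromorphic
functions on such a surface $X$. Every automorphism of this field over
$\C$ is induced by an automorphism of $X$. The group $\Aut X$ is finite
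if the genus is at least two, and in genus one the translations have
finite index in it.

\begin{lemma}\label{lem:curve}
There are a compact Riemann surface $X$ of genus $0$ or $1$, a
holomorphic vector field $V$ on $X$, a point $q$ with $V(q)\ne0$, and a
vector $a\in\C^d$ such that
\[
 K=\{H\circ\gamma:H\in\C(X)\},\qquad
 \gamma(x)=\exp\bigl((a\cdot x)V\bigr)q .
\]
The map $x\mapsto a\cdot x$ is injective on $\R^d$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:field}, we may identify $K$ with $\C(X)$ for
some $X$. Embed $X$ in a projective space. The affine coordinates
correspond to elements of $K$, which are all analytic on an open set
$\Omega\subset\R^d$ of full measure. They define an analytic map
$\gamma:\Omega\to X$, and the identification is $H\mapsto H\circ\gamma$.
Each fiber of $\gamma$ has measure zero, since $K$ contains a nonzero
function vanishing on it.

Translation by $t$ is an automorphism of $K$. It is induced by some
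$\tau_t\in\Aut X$, and
\begin{equation}\label{eq:flow}
 \gamma(x+t)=\tau_t(\gamma(x))\qquad(x,\ x+t\in\Omega).
\end{equation}
The homomorphism $t\mapsto\tau_t$ is injective because $g$ has no
nonzero period. Hence $X$ has genus $0$ or $1$. In genus one every
$\tau_t$ is a translation, since $\R^d$ has no proper subgroup of finite
index.

In both cases $\tau_t$ is determined, continuously, by its values at
three distinct points. Applying \eqref{eq:flow} at three points of
$\Omega$ with distinct images shows that $\tau_t$ is continuous at
$t=0$. Thus $t\mapsto\tau_t$ is a homomorphism of Lie groups. Its
generators are commuting holomorphic vector fields on $X$. On a sphere
or a torus such fields are proportional over $\C$. Therefore
$\tau_t=\exp((a\cdot t)V)$ for some $a$ and $V$, and $t\mapsto a\cdot t$
is injective.

Fix $x_0\in\Omega$ and put $q=\tau_{-x_0}(\gamma(x_0))$. Then
\eqref{eq:flow} gives the formula for $\gamma$. We have $V(q)\ne0$
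because $\gamma$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Suppose that $d\ge2$ and that the rank is finite and nonzero. The
real-linear map $x\mapsto a\cdot x$ in Lemma~\ref{lem:curve} is
injective and takes values in $\C$. Hence $d=2$ and this map is onto.
It follows that $\gamma$ maps $\R^2$ onto the complement of the zeros of
$V$, of which there are at most two. Now $g=H\circ\gamma$ for a
nonconstant meromorphic function $H$ on $X$. Such a function is
unbounded on the complement of any finite set. This contradicts
$g\in L^\infty$.
\end{proof}

\subsection{The classification on the line}

From now on $d=1$. For an exponential polynomial
$E(t)=\sum_\beta q_\beta(t)e^{\beta t}$ with nonzero polynomials
$q_\beta$, set $\ord E=\sum_\beta(1+\deg q_\beta)$. The translates of
$E$ span the space with basis
\begin{equation}\label{eq:basis}
 t^le^{\beta t},\qquad 0\le l\le\deg q_\beta .
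\end{equation}
In particular $E(x-y)$ has separation rank $\ord E$. Conversely, by
Levi-Civita's theorem, a continuous function whose translates span a
finite-dimensional space is an exponential polynomial.

\begin{lemma}\label{lem:fourier}
Let $\Re\alpha>0$. A function $f\in L^\infty(\R)$ has the form
$S(e^{2\pi p/\alpha})$ with $S$ rational if and only if
\begin{equation}\label{eq:kform}
 k=c\,\delta+\pv\frac{E(t)}{e^{\alpha t}-1},
\end{equation}
where $c\in\C$ and $E$ is an exponential polynomial whose exponents
satisfy $0<\Re\beta<\Re\alpha$. In that case $\ord E=\deg S$.
\end{lemma}

\begin{proof}
Euler's integral $\pv\int_0^\infty s^{b-1}(1-s)^{-1}\,ds=\pi\cot\pi b$
and analytic continuation in $\alpha$ and $\beta$ give, for
$0<\Re\beta<\Re\alpha$,
\begin{equation}\label{eq:cot}
 \F\Bigl(\pv\frac{e^{\beta t}}{e^{\alpha t}-1}\Bigr)(p)
 =-\frac\pi\alpha\cot\frac{\pi(\beta-ip)}\alpha .
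\end{equation}
The right side is a rational function of $v=e^{2\pi p/\alpha}$. Its only
pole on the sphere is simple and lies at $v=e^{-2\pi i\beta/\alpha}$.
Differentiating $l$ times in $\beta$ multiplies the kernel by $t^l$ and
raises the order of this pole to exactly $l+1$.

Let $\Gamma=\{e^{2\pi p/\alpha}:p\in\R\}\cup\{0,\infty\}$. The map
$\beta\mapsto e^{-2\pi i\beta/\alpha}$ is a bijection from the strip
$0<\Re\beta<\Re\alpha$ onto the complement of $\Gamma$. The function
$S(e^{2\pi p/\alpha})$ is bounded exactly when $S$ has no pole on
$\Gamma$. The lemma follows by expanding $S$ in partial fractions.
\end{proof}

For $R$ as in \eqref{eq:partial}, with $c_{jl}=0$ for $l>m_j$, the
B\'ezout kernel is
\begin{equation}\label{eq:bezout}
 \B_R(w,v)=\frac{R(w)-R(v)}{w-v}
 =-\sum_j\sum_{a,b=1}^{m_j}
 \frac{c_{j,a+b-1}}{(w-w_j)^a(v-w_j)^b}.
\end{equation}
The coefficient block of the pole $w_j$ vanishes below its antidiagonal
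and equals $-c_{jm_j}$ on it. Each block is therefore invertible, and
$\B_R$ has separation rank $\deg R$.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
\textit{Necessity.}
By Lemma~\ref{lem:dichotomy} and symmetry, we may assume that $g$ is not
a step function. Exchanging $f$ and $g$ preserves (i), with $\alpha$
replaced by $2\pi/\alpha$, and it interchanges (ii) and (iii). We now
apply Lemma~\ref{lem:curve}.

Suppose that $X$ has genus one. Then $\gamma$ is a linear flow on a
torus, so there are $x_n\to\infty$ with $\gamma(\cdot+x_n)\to\gamma$
uniformly. As $g=H\circ\gamma$ has no poles on $\R$, it follows that
$g(\cdot+x_n)\to g$ locally uniformly. Lemma~\ref{lem:kernel}(c) gives
\[
 \int_0^1|g(x+1)-g(x)|\,dx
 =\lim_{n\to\infty}\int_{x_n}^{x_n+1}|g(x+1)-g(x)|\,dx=0 .
\]
Since $g$ is real analytic, it has period $1$. This contradicts
Lemma~\ref{lem:kernel}(a).

Thus $X$ is the sphere. In a suitable coordinate $w$, the field $V$ is a
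multiple of $\partial_w$ or of $w\partial_w$. After an affine change of
$w$, we get $K=\C(w)$ with
\[
 w(x)=x\qquad\text{or}\qquad w(x)=e^{\alpha x}.
\]
In the second case $\Re\alpha\ne0$, because $g$ is not periodic.
Replacing $w$ by $1/w$ if necessary, we may take $\Re\alpha>0$. In both
cases $g=R(w)$ for a nonconstant rational function $R$.

Put $E(t)=tk(t)$ in the first case and $E(t)=(e^{\alpha t}-1)k(t)$ in
the second. This function is real analytic by
Lemma~\ref{lem:dichotomy}. Since $w$ itself belongs to $K$, the kernel
$(w(x)-w(y))k(x-y)$ has finite separation rank. It equals $E(x-y)$ or
$e^{\alpha y}E(x-y)$, respectively. Hence $E$ is an exponential
polynomial.

The function $g=R(w)$ has finite limits at $\pm\infty$. Choose $y\in Y$
with $g(y)$ different from both limits. As $\phi\in L^2$, equation
\eqref{eq:main} shows that $k$ is square integrable near $\pm\infty$.
This property is unchanged if, in the expression for $k$, we replace $E$
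by a translate. It therefore also holds with $E$ replaced by any of the
functions \eqref{eq:basis}.

If $w=e^{\alpha x}$, it follows that every exponent satisfies
$0<\Re\beta<\Re\alpha$. The distribution $k$ differs from
$\pv E(t)/(e^{\alpha t}-1)$ by a distribution supported at $0$. The
Fourier transform of this difference is a bounded polynomial, hence a
constant. Thus \eqref{eq:kform} holds, and Lemma~\ref{lem:fourier} gives
(i).

If $w=x$, it follows instead that $E(t)=\sum_lc_le^{ip_lt}$ with real
$p_l$ and constant $c_l$. The Fourier transform of $\pv e^{ip_lt}/t$ is
$-i\pi\sgn(p-p_l)$. The same argument now shows that $f$ is a step
function, which is (ii). In both cases $f$ is nonconstant because
$C\ne0$.

\textit{Sufficiency and the rank formula.}
By symmetry it is enough to treat (i) and (ii). In case (i), let $E$ be
given by Lemma~\ref{lem:fourier}. In case (ii), let $E$ be the right
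side of \eqref{eq:step}. Then $\ord E$ equals $\deg S$ or $n$,
respectively.

The function $g$ is smooth and $G_\chi(0)=0$. So a multiple of $\delta$
in $k$ contributes nothing to \eqref{eq:schwartz}, and the principal
value is an ordinary integral. We obtain
\begin{equation}\label{eq:factor}
 \Phi(x,y)=
 \begin{cases}
 \B_R(e^{\alpha x},e^{\alpha y})\,e^{\alpha y}E(x-y)
   &\text{in case (i)},\\
 \B_R(x,y)\,E(x-y)&\text{in case (ii)}.
 \end{cases}
\end{equation}

The functions \eqref{eq:basis} are linearly independent over $\C(w)$.
In case (i), this holds because the exponents $\beta$ are distinct
modulo $\alpha\mathbb Z$. In case (ii), they are distinct pure
exponentials and $w=x$. Consequently the products of the left factors of
$\B_R$ with the functions \eqref{eq:basis} are linearly independent over
$\C$. The same reasoning applies to the right factors. With respect to
these products, the coefficient matrix of $\Phi$ is a Kronecker product
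of two invertible matrices, of sizes $\deg R$ and $\ord E$.

It follows that $C$ maps $C_c^\infty(\R)$ onto a space of dimension
$\deg R\cdot\ord E$. Since $C$ is bounded, this space is its range.
\end{proof}

\begin{remark}\label{rem:elliptic}
Genus one is excluded by the analytic hypotheses on $f$ and $g$, not by
the algebra of \eqref{eq:main}. For the Weierstrass functions,
\[
 \bigl(\wp(x)-\wp(y)\bigr)\frac{\sigma(x-y+c)}{\sigma(x-y)}
 =-\frac{\sigma(x+y)\sigma(x-y+c)}{\sigma(x)^2\sigma(y)^2}.
\]
The right side has separation rank two, by the addition formula for
$\sigma$ at the points $x+c/2$ and $y-c/2$.
\end{remark}

\section{Positivity}\label{sec:positive}

We deduce Theorem~\ref{thm:positive} from the factorization
\eqref{eq:factor}. A Hermitian kernel of finite separation rank can be
written as
\[
 \sum_a\varepsilon_au_a(x)\overline{u_a(y)},\qquad\varepsilon_a=\pm1,
\]
with linearly independent $u_a$. By Sylvester's law of inertia, its
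signature $\sum_a\varepsilon_a$ does not depend on the representation.
For the kernel of a self-adjoint operator, it is the signature of that
operator.

The following lemma is the classical theorem of Hermite and Hurwitz
\cite[Chapter~XV]{Gantmacher}. We include the short proof to fix the
sign.

\begin{lemma}\label{lem:hermite}
Let $R$ be a real rational function that is finite at infinity. On any
real interval free of poles, $\B_R$ has signature $\iota(R)$.
\end{lemma}

\begin{proof}
We use the blocks in \eqref{eq:bezout}. A conjugate pair of nonreal
poles contributes a Hermitian matrix of the form
$\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$, whose
signature is zero. A real pole contributes a real symmetric block. This
block stays invertible while its entries above the antidiagonal are
scaled to zero. Its signature is therefore $0$ if $m_j$ is even and
$-\sgn c_{jm_j}$ if $m_j$ is odd.
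\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
\textit{Part \textup{(a)}.}
In case (i), the function $g$ is meromorphic in $\C$, real on $\R$, and
has the period $\omega=2\pi i/\alpha$. So $\bar\omega$ is also a period.
By Lemma~\ref{lem:kernel}(a), the real period $\omega+\bar\omega$ must
be zero. Hence $\alpha>0$, and $R$ and $S$ have real coefficients.

By \eqref{eq:factor}, the kernel of $D(f,g)=-iC$ is $b_g(x,y)e_f(x-y)$,
where
\[
 b_g(x,y)=e^{\alpha(x+y)/2}\B_R(e^{\alpha x},e^{\alpha y}),\qquad
 e_f(t)=-ie^{-\alpha t/2}E(t).
\]
The kernel $b_g$ is real, symmetric and nonzero almost everywhere. As
$D(f,g)$ is self-adjoint, $e_f(x-y)$ is Hermitian. Diagonalize each of
these two kernels. The products of their factors are linearly
independent, as in the proof of Theorem~\ref{thm:rank}. Together with
Lemma~\ref{lem:hermite}, this gives
\begin{equation}\label{eq:sigproduct}
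 \sig D(f,g)=\sig b_g\cdot\sig e_f=\iota(R)\,\sig e_f .
\end{equation}

To compute $\sig e_f$, we use the symmetry between $f$ and $g$. Formula
\eqref{eq:cot} with $\beta=\alpha/2$ shows that
\begin{equation}\label{eq:etanh}
 e_f=\alpha/\pi\qquad\text{when }f(p)=\tanh(\pi p/\alpha).
\end{equation}
Let $g_0(x)=\tanh(\alpha x/2)$. It corresponds to $R_0(w)=(w-1)/(w+1)$,
and $\iota(R_0)=1$. Apply \eqref{eq:sigproduct} first to $(f,g_0)$. Then
apply it to $(g_0,f)$ with $2\pi/\alpha$ in place of $\alpha$, where
\eqref{eq:etanh} shows that the second factor equals one. We find
\[
 \sig e_f=\sig D(f,g_0)=\sig D(g_0,f)=\iota(S).
\]
This proves the formula in case (i).

In case (ii), the second line of \eqref{eq:factor} shows in the same way
that the signature is a multiple of $\iota(R)$. Here $\iota(R)=0$,
because $g=R$ is bounded and so has no real pole. Case (iii) follows by
symmetry.

\textit{Part \textup{(b)}.}
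A self-adjoint operator of finite rank is positive semidefinite exactly
when its signature equals its rank. By Theorem~\ref{thm:rank} and part
(a), the operator $D(f,g)$ is positive semidefinite of finite nonzero
rank if and only if (i) holds and
\[
 \iota(R)\,\iota(S)=\deg R\cdot\deg S .
\]
We always have $|\iota(R)|\le\deg R$ and $|\iota(S)|\le\deg S$. After a
common change of sign, the condition therefore becomes
$\iota(R)=\deg R$ and $\iota(S)=\deg S$.

The equality $\iota(R)=\deg R$ means that all poles of $R$ are real and
simple, with negative residues. Since $g$ is bounded, these poles are
negative, say $-e^{\alpha x_1},\ldots,-e^{\alpha x_m}$. The identity
\[
 1-\frac{2e^{\alpha x_j}}{e^{\alpha x}+e^{\alpha x_j}}
 =\tanh\frac{\alpha(x-x_j)}2
\]
shows that this is equivalent to the first line of \eqref{eq:tanh}, with
$m=\deg R$. The same argument for $S$ gives the second line, with
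$n=\deg S$. The rank is $mn$ by Theorem~\ref{thm:rank}.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

The positive commutators of finite rank can be written down explicitly.

\begin{corollary}\label{cor:sum}
Let $f,g\in L^\infty(\R)$ be real, and suppose that $D(f,g)\ge0$ has
finite nonzero rank. In the notation of \eqref{eq:tanh},
\[
 D(f,g)=\frac{\alpha}{2\pi}\sum_{j=1}^m\sum_{l=1}^n
 a_jb_l\,\langle\,\cdot\,,u_{jl}\rangle u_{jl},\qquad
 u_{jl}(x)=\frac{e^{ip_lx}}{\cosh(\alpha(x-x_j)/2)} .
\]
If the rank is prime, one of the two sums in \eqref{eq:tanh} has a
single term.
\end{corollary}

\begin{proof}
By bilinearity, it suffices to compute the kernel $b_g(x,y)e_f(x-y)$ for
one term of each sum. Translating $f$ by $p_l$ multiplies
\eqref{eq:etanh} by $e^{ip_lt}$. For $g(x)=\tanh(\alpha(x-x_j)/2)$,
\[
 b_g(x,y)=\frac{g(x)-g(y)}{2\sinh(\alpha(x-y)/2)}
 =\frac1{2\cosh(\alpha(x-x_j)/2)\cosh(\alpha(y-x_j)/2)} .
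\]
This gives the formula. The last assertion holds because the rank is
$mn$.
\end{proof}

The case $m=n=1$ is Kato's description of rank one \cite{Kato}. The
classification can also be stated in terms of hyponormal operators.

\begin{corollary}
Let $f,g\in L^\infty(\R)$ be real and put $T=f(P)+ig(Q)$. Then $T$ is
hyponormal with self-commutator of finite nonzero rank if and only if
$(f,g)$ or $(-f,-g)$ has the form \eqref{eq:tanh}.
\end{corollary}

\begin{proof}
We have $T^*T-TT^*=2D(f,g)$, so Theorem~\ref{thm:positive}(b) applies.
\end{proof}

Monotonicity of $f$ and $g$ does not imply positivity, even in finite
rank. An example of the following kind is discussed in \cite{HK}. Take
\[
 g(x)=\tanh x,\qquad f(p)=\tanh(\pi p/2)+c\tanh(\pi p),\qquad c>0 .
\]
Here $\alpha=2$, $\deg R=\iota(R)=1$, and
\[
 S(v)=\frac{v-1}{v+1}+c\,\frac{v^2-1}{v^2+1}.
\]
Thus $\deg S=3$ and $\iota(S)=1$. For every $c>0$, the commutator has
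two positive eigenvalues and one negative eigenvalue.

Finally, let $f(p)=\tanh(ap)$ and $g(x)=\tanh(bx)$ with $a,b>0$.
Comparing periods shows that (i) holds exactly when $2b=m\alpha$ and
$a=n\pi/\alpha$ for positive integers $m,n$. So $D(f,g)$ has finite rank
if and only if
\[
 N=2ab/\pi
\]
is an integer, and then its rank is $N$. Taking $m=1$, we have
$S(v)=(v^N-1)/(v^N+1)$. The signature is therefore $1$ for odd $N$ and
$0$ for even $N$. For $ab<\pi/2$ the commutator is positive by Kato's
theorem, and Theorem~\ref{thm:rank} shows that its rank is infinite.

\begin{thebibliography}{99}

\bibitem{BB}
H.~W. Braden and V.~M. Buchstaber,
\emph{The general analytic solution of a functional equation of addition
type}, SIAM J. Math. Anal. \textbf{28} (1997), 903--923.

\bibitem{Cordes}
H.~O. Cordes,
\emph{On compactness of commutators of multiplications and convolutions,
and boundedness of pseudodifferential operators},
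J. Funct. Anal. \textbf{18} (1975), 115--131.

\bibitem{CH}
P.~Cui and Z.~Huang,
\emph{Finite rank and compactness of finite sums of Toeplitz products on
the harmonic Bergman space}, arXiv:2611.32007 (2026).

\bibitem{FK}
H.~M. Farkas and I.~Kra,
\emph{Riemann Surfaces}, 2nd ed., Springer, New York, 1992.

\bibitem{FH}
R.~Froese and I.~Herbst,
\emph{The Howland--Kato commutator problem II}, preprint.

\bibitem{Gantmacher}
F.~R. Gantmacher,
\emph{The Theory of Matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem{HK}
I.~Herbst and T.~L. Kriete,
\emph{The Howland--Kato commutator problem}, in: Analysis and Operator
Theory, Springer Optim. Appl. \textbf{146}, Springer, Cham, 2019,
191--223.

\bibitem{Howland}
J.~S. Howland,
\emph{Perturbation theory of dense point spectra},
J. Funct. Anal. \textbf{74} (1987), 52--80.

\bibitem{Jarai}
A.~J\'arai,
\emph{Regularity Properties of Functional Equations in Several
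Variables}, Springer, New York, 2005.

\bibitem{Kato}
T.~Kato,
\emph{Positive commutators $i[f(P),g(Q)]$},
J. Funct. Anal. \textbf{96} (1991), 117--129.

\bibitem{Peller}
V.~V. Peller,
\emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{Rochberg}
R.~Rochberg,
\emph{Toeplitz and Hankel operators on the Paley--Wiener space},
Integral Equations Operator Theory \textbf{10} (1987), 187--235.

\end{thebibliography}

\end{document}
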